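\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{voorb}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{exam}{\begin{voorb}\rm}{\end{voorb}}
\newenvironment{remarkn}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof#1}\hspace{5pt}}{\hfill$\Box$\par\medskip}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ei}{\mathbb{E}}
\newcommand{\gotb}{\mathfrak{b}}

\begin{document}

\begin{center}
{\Large\bf On series of absorption forms and\\[2mm] random walks with increasing weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
\noindent
We disprove a conjecture of Dembo, Huang and Zheng on the reference measure
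in the Gaussian bounds for random walks with increasing vertex weights.
In continuous time we estimate this measure from both sides by a series of
absorption forms, and deduce the recurrence criterion that the conjecture
was meant to give.
We also find the threshold at which oscillating weights destroy Gaussian bounds.
\end{abstract}

\noindent

\section{Introduction} \label{S1}

Dembo, Huang and Zheng obtained Gaussian bounds for random walks whose
reversible measures increase in time.
Let $(V,E)$ be an infinite, connected, locally finite graph, possibly with
loops, with distance $d$ and closed balls $B(x,r)$.
For all $t \geq 0$ let $c_t \colon E \to (0,\infty)$ be conductances which
are Borel measurable in $t$. Put
\[
\pi_t(x) = \sum_y c_t(x,y) \quad \mbox{and} \quad
K_t(x,y) = \frac{c_t(x,y)}{\pi_t(x)} .
\]
The {\bf discrete-time walk} has transition matrices
$K_{s,t} = K_{s+1} \cdots K_t$.
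The {\bf continuous-time walk} moves when a Poisson clock of rate one rings,
and uses $K_t$ for a ring at time $t$. Its transition matrices are also
denoted by $K_{s,t}$.
For either walk $Y_t$ is the position at time $t$ and
\[
\mu_{s,t}(y) = \sum_{x \in V} \pi_s(x) \, K_{s,t}(x,y) .
\]
The word `increasing' is always used in the weak sense.

\begin{thm} \label{t101}
Suppose that the conductances are regular and that $t \mapsto \pi_t(x)$ is
increasing for all $x \in V$.
Then there is a $C \geq 1$, depending only on the regularity constants, such
that the following holds whenever $\tau = t-s > 0$ and $d = d(x,y)$.
\begin{itemize}
\item[\rm (a)]
Both walks satisfy
\[
K_{s,t}(x,y) \leq \frac{C}{v(\sqrt\tau)} \, e^{- \min(d^2/\tau, \, d)/C} .
\]
\item[\rm (b)]
If $d \leq \tau$, then the continuous-time walk satisfies
\[
\frac{\mu_{s,t}(y)}{C \, v(\sqrt\tau)} \, e^{-C d^2/\tau}
\leq K_{s,t}(x,y)
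\leq \frac{C \, \mu_{s,t}(y)}{v(\sqrt\tau)} \, e^{-d^2/(C\tau)} .
\]
\end{itemize}
\end{thm}
(See \cite{DHZ} Theorems~1.2 and 1.8(a). We use the numbering of the arXiv version.)

Here the conductances are called {\bf regular} if there are
$\alpha, C_V, C_P > 0$ and an increasing function $v$ on $[0,\infty)$, with
$v(0) = v(1) = 1$ and $v(2r) \leq C_V \, v(r)$, such that
$K_t(x,y) \geq \alpha$ on all edges,
\[
C_V^{-1} \, v(r) \leq \pi_t(B(x,r)) \leq C_V \, v(r)
\]
and
\[
\inf_{a \in \Ri} \sum_{y \in B(x,r)} |f(y) - a|^2 \, \pi_t(y)
\leq C_P \, r^2 \sum_{y,z \in B(x,2r)} c_t(y,z) \, |f(y) - f(z)|^2
\]
for all $t,r \geq 0$, $x \in V$ and $f \colon V \to \Ri$.
For the discrete-time walk one requires in addition a loop at every vertex.
On $\Zi^N$ all conductances between two positive constants are regular,
with $v(r) = \max(1,r)^N$.

If $\pi_t$ does not depend on $t$, then $\mu_{s,t} = \pi_0$ and
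Statement~(b) is the usual Gaussian estimate.
In general the factor $\mu_{s,t}(y)$ is not explicit.
Conjecture~1.3 in \cite{DHZ} asserts that under the assumptions of
Theorem~\ref{t101} both walks satisfy
\begin{equation}
\inf_{t \geq 0} \, \inf_{y \in V} \mu_{0,t}(y) > 0 .
\label{e101}
\end{equation}
This is a stability property in the sense of Saloff-Coste and Z\'u\~niga \cite{SZ}.
It would remove $\mu_{s,t}$ from Theorem~\ref{t101}, and it was proposed as
the way to a recurrence criterion in terms of $v$.

Our first result is that the conjecture fails on every graph to which it
applies, even if each conductance changes at most once and by an
arbitrarily small factor.

\begin{thm} \label{t102}
Let $c$ be regular conductances which do not depend on time.
Let $o \in V$ and $\varepsilon \in (0,1]$.
Then there are $s(e) \in \Ni \cup \{\infty\}$, for $e \in E$, constants
$C,\eta > 0$ and integers $T_n \to \infty$ such that for the conductances
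\begin{equation}
c_t(e) = \begin{cases}
c(e) & \mbox{if } t \leq s(e), \\
(1+\varepsilon) \, c(e) & \mbox{if } t > s(e),
\end{cases}
\label{e102}
\end{equation}
both walks satisfy
\[
\mu_{0,T_n}(o) \leq C \, T_n^{-\eta}
\quad \mbox{and} \quad
\sup_{x \in V} K_{0,T_n}(x,o) \leq \frac{C \, T_n^{-\eta}}{v(\sqrt{T_n})}
\]
for all $n \in \Ni$.
\end{thm}

In particular the usual on-diagonal lower bound fails by a power of the time.

To find out what is true we study the increments of the weights.
Batty and ter Elst \cite{BE} regard an increasing family of forms as the partial sums of a series,
with absorption as a special case.
They cut the series in two and control one of the pieces by the convergence
of the series at a single fixed test vector.
A similar splitting occurs in Section~\ref{S3}.
Let $d\pi_u(z)$ be the Stieltjes measure of $u \mapsto \pi_{u+}(z)$ and for
each interval $I \subset (0,\infty)$ define the positive form
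\[
\gotb_I(f) = \sum_{z \in V} |f(z)|^2 \int_I d\pi_u(z)
\]
on $\ell_2(V)$.
These forms are additive in $I$. Since $\pi_t \leq C_V$, their total sum satisfies
\begin{equation}
\gotb_{(0,\infty)}(f) \leq C_V \, \|f\|_2^2 .
\label{e103}
\end{equation}
They act as absorption: in continuous time and for smooth weights, the density
$h = \mu_{0,t}/\pi_t$ solves
$\pi_t \, \partial_t h = \pi_t (K_t - I) h - (\partial_t \pi_t) \, h$.
The amount absorbed is measured as follows.
For $\gamma > 0$ set
\[
\Gamma_\gamma(\tau,k) = \frac{e^{-\gamma k^2/\tau}}{v(\sqrt\tau)}
\quad \mbox{if } k \leq \tau,
\qquad
\Gamma_\gamma(\tau,k) = 0 \quad \mbox{if } k > \tau ,
\]
with $\Gamma_\gamma(0,0) = 1$, and define
\[
W^\gamma_{s,t}(y)
= \sum_{z \in V} \int_{(s,t]} \Gamma_\gamma(t-u, d(y,z)) \, d\pi_u(z) .
\]
This is the series of the forms $\gotb_I$, evaluated along a test vector
which moves with time.
The next theorem replaces the conjecture.

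\begin{thm} \label{t103}
Under the assumptions of Theorem~{\rm \ref{t101}} there are $C \geq 1$ and
$\eta > 0$, depending only on the regularity constants, such that the
continuous-time walk has the following properties for all $x,y \in V$ and $s \geq 0$.
\begin{itemize}
\item[\rm (a)]
If $t \geq s$, then
\[
C^{-1} \exp\big( - C \, W^{1/C}_{s,t}(y) \big)
\leq \mu_{s,t}(y)
\leq C \exp\big( - C^{-1} \, W^{C}_{s,t}(y) \big) .
\]
\item[\rm (b)]
If $T,\delta > 0$, then the set
$\{ t \in [s,s+T] : \mu_{s,t}(y) < \delta \}$ has Lebesgue measure at most
$C \, \delta^\eta \, T$.
\item[\rm (c)]
With $D = \max(1,d(x,y)^2)$ one has
\[
C^{-1} \int_D^\infty \frac{d\tau}{v(\sqrt\tau)}
\leq \int_s^\infty K_{s,t}(x,y) \, dt
\leq C \int_D^\infty \frac{d\tau}{v(\sqrt\tau)} .
\]
\item[\rm (d)]
If $\int_1^\infty v(\sqrt\tau)^{-1} \, d\tau = \infty$, then almost surely
the walk is at $y$ at arbitrarily large times.
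Otherwise the set of times at which it is at $y$ is almost surely bounded.
\end{itemize}
\end{thm}

Statement~(a) makes Theorem~\ref{t101}(b) explicit.
The polynomial rate in (b) is optimal apart from the value of $\eta$, see
Remark~\ref{r401}.
The upper bound in (c) and the transience in (d) are direct consequences of
Theorem~\ref{t101}(a). The new parts are the lower bound and the recurrence.
We prove Theorem~\ref{t103} only in continuous time, because it rests on
Theorem~\ref{t101}(b).
For discrete time we obtain the weaker Proposition~\ref{p301}.

Recurrence and transience in monotone environments were the subject of
conjectures of Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}.
Transience under isoperimetric conditions is due to Dembo, Huang, Morris and
Peres \cite{DHMP}.
Li and Park \cite{LP} recently proved the conjectures for increasing
conductances on all graphs, and Moumeni \cite{Mou} gave another proof.
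In those two papers every single conductance has to increase.
In Theorem~\ref{t103} only the vertex weights increase and the conductances
may oscillate for ever.
For example, the continuous-time walk on $\Zi^2$ is recurrent for all
conductances between two positive constants with increasing vertex weights.
There are two analogues in the continuum.
Potentials like $W^\gamma$ govern Gaussian bounds for parabolic Schr\"odinger
operators \cite{Zha}, and a possibly degenerate weight occurs in the Gaussian
bounds for operators in non-divergence form \cite{Esc}.

\medskip

Our last result concerns weights which are not monotone. Let
\[
a_t = \sup \sum_i \, \sup_{x \in V} \,
   |\log \pi_{s_{i+1}}(x) - \log \pi_{s_i}(x)| ,
\]
where the first supremum is over all partitions of $[0,t]$.
For regular conductances the Gaussian upper bound holds if
$a_{2t+1} - a_t$ is bounded, in particular if
$(1+t) \sup_x |\partial_t \log \pi_t(x)|$ is bounded.
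On the other hand, Gaussian bounds can fail if $a_t = O(t^{1/2+\iota})$ with
$\iota > 0$.
These are Propositions~1.11 and 1.13 in \cite{DHZ}, where it is asked what
the sharp threshold is and whether $a_t = O(t^{1/2})$ suffices.
It does not, and the known sufficient condition is the threshold.

\begin{thm} \label{t104}
Let $\omega \colon [0,\infty) \to (0,\infty)$ satisfy
$\lim_{t \to \infty} \omega(t) = \infty$.
Then there are regular conductances on $\Zi$, with loops, such that
\[
a_t \leq \omega(t)
\quad \mbox{and} \quad
\sup_{x \in \Zi} |\partial_t \log \pi_t(x)| \leq \frac{\omega(t)}{1+t}
\]
for all $t \geq 0$, and such that for both walks each of the three
inequalities in Theorem~{\rm \ref{t101}} fails, whatever the value of $C$.
\end{thm}

Section~\ref{S2} contains the proof of Theorem~\ref{t103}(a) and an example
in which (\ref{e101}) fails for independent random conductances.
The remainder of Theorem~\ref{t103} is proved in Section~\ref{S3}.
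Sections~\ref{S4} and \ref{S5} are devoted to Theorems~\ref{t102} and \ref{t104}.

\section{Series of absorption forms} \label{S2}

In Sections~\ref{S2}--\ref{S4} the assumptions of Theorem~\ref{t101} are in force.
The letter $C$ denotes a constant which depends only on $\alpha$, $C_V$ and
$C_P$, unless stated otherwise, and which may increase from line to line.

We begin with some estimates for both walks.
The volume condition with $r = 0$ gives $C_V^{-1} \leq \pi_t(x) \leq C_V$.
So $B(y,r)$ has at most $C_V^2 \, v(r)$ points.
Moreover, $v(R) \leq C (R/r)^C v(r)$ if $1 \leq r \leq R$.
Hence for each $\gamma > 0$ there is a $C_\gamma$ such that
\begin{equation}
\sum_{z \in V} \Big( 1 + \frac{d(y,z)}{r} \Big) e^{-\gamma \, d(y,z)/r}
\leq C_\gamma \, v(r)
\label{e201}
\end{equation}
for all $r \geq 1$ and $y \in V$.
Let $s \leq t$ and $r = \max(1,\sqrt{t-s})$.
Since $\min(d^2/\tau,d) \geq d/r - 1$, Theorem~\ref{t101}(a) implies that
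\begin{equation}
K_{s,t}(x,y) \leq \frac{C}{v(r)} \, e^{-d(x,y)/(Cr)} .
\label{e202}
\end{equation}
Together with (\ref{e201}) this gives
\begin{equation}
\sum_{z \in V} \big( K_{s,t}(z,y) + K_{s,t}(y,z) \big)
   \Big( 1 + \frac{d(y,z)}{r} \Big) \leq C .
\label{e203}
\end{equation}

For the rest of this section we consider the continuous-time walk.
Fix $t \geq 0$ and $y \in V$, and for $u \in [0,t]$ define
\[
m(u) = \sum_{z \in V} \pi_{u+}(z) \, K_{u,t}(z,y) .
\]
Then $C_V^{-2} \, m(u) \leq \mu_{u,t}(y) \leq m(u)$ and
$C_V^{-1} \leq m(t) \leq C_V$.
The first lemma writes the increments of $m$ as a series.

\begin{lemma} \label{l201}
If $0 \leq u_1 \leq u_2 \leq t$, then
\[
m(u_2) - m(u_1) = \sum_{z \in V} \int_{(u_1,u_2]} K_{u,t}(z,y) \, d\pi_u(z) .
\]
In particular $m$ is increasing and right continuous.
Moreover, $m(u) \leq C_V^2 \, m(u-)$ for all $u \in (0,t]$.
\end{lemma}
\begin{proofof}{}
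Write $k_z(u) = K_{u,t}(z,y)$.
By the backward equation $k_z$ is absolutely continuous and
$k_z'(u) = k_z(u) - \sum_x K_u(z,x) \, k_x(u)$ for almost all $u$.
Integration by parts gives
\[
\pi_{u_2+}(z) \, k_z(u_2) - \pi_{u_1+}(z) \, k_z(u_1)
= \int_{(u_1,u_2]} k_z(u) \, d\pi_u(z) + \int_{u_1}^{u_2} \pi_u(z) \, k_z'(u) \, du .
\]
Now sum over $z$.
Since $\pi_u K_u = \pi_u$, it follows from (\ref{e203}) that
$\sum_z \pi_u(z) \, |k_z'(u)| \leq C$ and $\sum_z \pi_u(z) \, k_z'(u) = 0$
for almost all $u$.
This proves the formula.
Finally,
\[
m(u) - m(u-) = \sum_{z \in V} \big( \pi_{u+}(z) - \pi_{u-}(z) \big) \, k_z(u)
\leq (1 - C_V^{-2}) \, m(u) ,
\]
which is the last assertion.
\end{proofof}

Theorem~\ref{t101}(b) gives no information if $d > \tau$.
In that range the following crude bound will be enough.

\begin{lemma} \label{l202}
If $s \leq t$, then $\mu_{s,t}(y) \geq C^{-1} (1+t-s)^{-C}$.
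\end{lemma}
\begin{proofof}{}
Put $\tau = t-s$, $u = t - \tau/2$ and $r = \max(1,\sqrt\tau)$.
By (\ref{e203}) and Markov's inequality there is an $A \geq 1$, depending
only on the regularity constants, such that
$K_{s,u}(x,B(x,Ar)) \geq \frac12$ for all $x \in V$.
Therefore
\[
\mu_{s,u}(B(y,2Ar)) \geq \tfrac12 \, \pi_s(B(y,r)) \geq C^{-1} \, v(r) .
\]
Suppose that $\tau \geq 16 A^2$. Then $2Ar \leq t-u$.
So Theorem~\ref{t101}(b) gives
$K_{u,t}(z,y) \geq C^{-1} \mu_{u,t}(y)/v(r)$ for all $z \in B(y,2Ar)$, and
\[
\mu_{s,t}(y) = \sum_{z \in V} \mu_{s,u}(z) \, K_{u,t}(z,y)
\geq C^{-1} \, \mu_{u,t}(y) .
\]
If $\tau \leq 16A^2$, then
$\mu_{s,t}(y) \geq e^{-\tau} \pi_s(y) \geq C^{-1}$, because the clock does not
ring with probability $e^{-\tau}$.
The lemma follows by halving $\tau$ at most $\log_2(1+\tau)$ times.
\end{proofof}

\begin{proofof}{ of Theorem~\ref{t103}(a)}
Let $u \in [s,t]$ and $z \in V$. Write $\tau = t-u$ and $d = d(y,z)$.
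If $d > \tau$, then Theorem~\ref{t101}(a) and Lemma~\ref{l202} give
\[
\frac{K_{u,t}(z,y)}{m(u)} \leq C \, (1+d)^C \, e^{-d/C} .
\]
If $d \leq \tau$, then Theorem~\ref{t101}(b) applies.
So after enlarging $C$ one has in all cases
\[
C^{-1} \, \Gamma_C(\tau,d)
\leq \frac{K_{u,t}(z,y)}{m(u)}
\leq C \, \Gamma_{1/C}(\tau,d) + C \, e^{-d/C} .
\]
Integrate with respect to $d\pi_u(z)$ over $(s,t]$ and sum over $z$.
By Lemma~\ref{l201} the middle term becomes
$J = \int_{(s,t]} m(u)^{-1} \, dm(u)$.
The function $e^{-d/C}$ does not depend on $u$, so its contribution is
bounded by (\ref{e103}) and (\ref{e201}).
Hence
\[
C^{-1} \, W^C_{s,t}(y) \leq J \leq C \, W^{1/C}_{s,t}(y) + C .
\]
At a jump of $m$ one has
\[
\frac{m(u) - m(u-)}{m(u)}
\leq \log \frac{m(u)}{m(u-)}
\leq C_V^2 \, \frac{m(u) - m(u-)}{m(u)}
\]
by Lemma~\ref{l201}.
So the chain rule for increasing functions gives
$J \leq \log (m(t)/m(s)) \leq C_V^2 \, J$.
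Since $m(t)$ is comparable to $1$ and $m(s)$ to $\mu_{s,t}(y)$, the statement follows.
\end{proofof}

The upper bound shows that the failure of (\ref{e101}) needs no careful design.

\begin{exam} \label{x201}
On $\Zi^N$ let the conductance of each edge jump from $1$ to $2$ at an
exponential time of mean one, independently for different edges.
Every realization satisfies the assumptions of Theorem~\ref{t101}, with the
same constants.
Let $d(y,e)$ denote the distance from $y$ to the nearer endpoint of the edge $e$.

Let $n \in \Ni$ and $t = 4^{n+1}$.
Consider the event that for all $k \in \{1,\ldots,n\}$ every edge with
$2^{k-1} \leq d(y,e) < 2^k$ jumps during $(t - 4^{k+1}, t - 4^k]$.
On this event every $z$ with $2^{k-1} \leq d(y,z) < 2^k$ gains weight at
least $1$ during that interval, on which
$\Gamma_\gamma(t-u,d(y,z)) \geq e^{-\gamma} \, 2^{-(k+1)N}$.
There are at least a constant times $2^{kN}$ such vertices.
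Hence $W^\gamma_{0,t}(y) \geq \kappa \, n$, where $\kappa > 0$ depends only
on $\gamma$ and $N$.
The event has a positive probability which does not depend on $y$, and the
events for distant vertices are independent.
So almost surely it occurs for some $y$.
By Theorem~\ref{t103}(a) the infimum in (\ref{e101}) is almost surely zero for
the continuous-time walk.
\end{exam}

\section{Time averages and recurrence} \label{S3}

The bound (\ref{e103}) controls the series at a fixed test vector, whereas
the test vector in $W^\gamma_{s,t}(y)$ moves.
We cut the series at a time shortly before $t$.
The early part costs only a logarithm.
In the late part an average over $t$ freezes the test vector.

\begin{proofof}{ of Theorem~\ref{t103}(b)}
Let $\gamma = 1/C$, with $C$ as in Statement~(a), and write
$g_\tau(z) = \Gamma_\gamma(\tau,d(y,z))$.
Then
\begin{equation}
\sum_{z \in V} \, \sup_{\sigma \leq \tau \leq 2\sigma} g_\tau(z) \leq C
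\label{e301}
\end{equation}
for all $\sigma > 0$.
For $\sigma \geq 1$ this follows from (\ref{e201}) with $r = \sqrt\sigma$.
For $\sigma < 1$ only the points of $B(y,2)$ contribute.

Let $n \in \Ni$.
For $t \in [s,s+T]$ write $W^\gamma_{s,t}(y) = W'(t) + W''(t)$, where $W'(t)$
is the part with $t-u > 2^{-n} T$ and $W''(t)$ the part with $t-u \leq 2^{-n} T$.
The interval $(2^{-n}T,T]$ is covered by $n$ intervals of the form
$[\sigma,2\sigma]$, and each of the measures $d\pi_u(z)$ has mass at most $C_V$.
So $W'(t) \leq C \, n$ by (\ref{e301}).
Next, Tonelli's theorem, (\ref{e103}) and (\ref{e301}) give
\[
\int_s^{s+T} W''(t) \, dt
\leq \int_0^{2^{-n}T} \gotb_{(0,\infty)}\big( g_\tau^{1/2} \big) \, d\tau
\leq C \, 2^{-n} \, T .
\]
Hence $W''(t) \leq 1$ outside a set of measure at most $C \, 2^{-n} \, T$.
By Statement~(a) one has $\mu_{s,t}(y) \geq C^{-1} e^{-Cn}$ outside this set.
For small $\delta$ choose the largest $n$ with $C^{-1} e^{-Cn} \geq \delta$.
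For the other values of $\delta$ the statement is trivial after enlarging $C$.
\end{proofof}

\begin{proofof}{ of Theorem~\ref{t103}(c)}
By Statement~(b) there is a $\delta > 0$, depending only on the regularity
constants, such that for every $T > 0$ one has $\mu_{s,t}(y) \geq \delta$ on a
subset of $[s+T/2,s+T]$ of measure at least $T/4$.
If $T \geq 2D$, then Theorem~\ref{t101}(b) gives
$K_{s,t}(x,y) \geq C^{-1}/v(\sqrt T)$ on this subset. Therefore
\[
\int_{s+T/2}^{s+T} K_{s,t}(x,y) \, dt
\geq C^{-1} \int_{T/2}^T \frac{d\tau}{v(\sqrt\tau)} .
\]
Summation over $T = 2D, 4D, \ldots, 2^n D$ yields
\begin{equation}
\int_s^{s + 2^n D} K_{s,t}(x,y) \, dt
\geq C^{-1} \int_D^{2^n D} \frac{d\tau}{v(\sqrt\tau)} ,
\label{e302}
\end{equation}
and the lower bound follows.

For the upper bound use $K_{s,s+\tau}(x,y) \leq C/v(\sqrt\tau)$ if $\tau \geq D$.
If $\tau \leq D$, then (\ref{e202}) and the doubling of $v$ give
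$K_{s,s+\tau}(x,y) \leq C/v(\sqrt D)$.
This range contributes at most
$C D/v(\sqrt D) \leq C \int_D^{2D} v(\sqrt\tau)^{-1} \, d\tau$.
\end{proofof}

\begin{proofof}{ of Theorem~\ref{t103}(d)}
Put $\Phi(T) = \int_0^T v(\sqrt\tau)^{-1} \, d\tau$ and suppose first that
$\Phi$ is unbounded.
Let $p$ be the probability that the walk started at $x$ at time $s$ ever visits $y$.
If the walk is started at $y$, at any time, then the expected time it spends
at $y$ during the next $T$ units of time is at most $C \, \Phi(T)$ by
Theorem~\ref{t101}(a).
So the strong Markov property and (\ref{e302}) give
\[
C^{-1} \big( \Phi(2^n D) - \Phi(D) \big) \leq p \, C \, \Phi(2^n D) .
\]
Let $n \to \infty$.
Then $p \geq C^{-2}$, uniformly in $x$ and $s$.
Now fix $S > 0$.
For every integer $n \geq S$ the conditional probability of a visit to $y$
after time $S$, given the path up to time $n$, is at least $C^{-2}$.
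By L\'evy's zero--one law such a visit takes place almost surely.

Next suppose that $\Phi$ is bounded, and start the walk at $x$ at time $0$.
After the first visit to $y$ during $[n,n+1]$ the clock is silent for one
unit of time with probability $e^{-1}$.
Hence the probability of such a visit is at most
$e \int_n^{n+2} K_{0,t}(x,y) \, dt$.
This is summable by Statement~(c), and the Borel--Cantelli lemma applies.
\end{proofof}

In discrete time the same averaging bounds the mean loss of mass by the tail
of the series.
Write $\pi_\infty = \lim_{t \to \infty} \pi_t$.

\begin{prop} \label{p301}
The discrete-time walk satisfies
\[
\frac1T \sum_{t=s+1}^{s+T} |\pi_t(y) - \mu_{s,t}(y)|
\leq C \sup_{z \in V} \big( \pi_\infty(z) - \pi_s(z) \big)
\]
for all $y \in V$ and all integers $s \geq 0$ and $T \geq 1$.
\end{prop}
\begin{proofof}{}
Since $\pi_u K_u = \pi_u$, one has
$\mu_{u,t} - \mu_{u-1,t} = (\pi_u - \pi_{u-1}) K_{u-1,t}$.
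So
\[
\pi_t(y) - \mu_{s,t}(y)
= \sum_{u=s+1}^t \sum_{z \in V} \big( \pi_u(z) - \pi_{u-1}(z) \big) \, K_{u-1,t}(z,y) .
\]
Estimate the kernel by (\ref{e202}), sum over $t$ and substitute $\tau = t-u+1$.
For fixed $\tau$ and $z$ the sum over $u$ telescopes. The total is at most
\[
\sum_{\tau=1}^T \sum_{z \in V} \big( \pi_\infty(z) - \pi_s(z) \big) \,
   \frac{C}{v(\sqrt\tau)} \, e^{-d(y,z)/(C\sqrt\tau)} .
\]
Now use (\ref{e201}).
\end{proofof}

\section{Absorption on many scales} \label{S4}

We turn to Theorem~\ref{t102}.
We increase the conductances on a sequence of disjoint annuli, from the
outside inwards, in such a way that the annulus of radius $r$ is treated
$r^2$ units of time before a fixed moment.
Each annulus then absorbs a fixed proportion of the density near $o$.
Only Theorem~\ref{t101}(a) is needed, so the argument covers both walks.

\begin{proofof}{ of Theorem~\ref{t102}}
Every family of the form (\ref{e102}) satisfies $c \leq c_t \leq 2c$.
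Hence it is regular, with constants which do not depend on the times $s(e)$.
So (\ref{e202}) and (\ref{e203}) hold with a constant which is independent of
the choices below.
The conductances are constant on each interval $(j,j+1]$ with $j \in \Ni_0$.
Therefore $\pi_{j+1} K_{j,j+1} = \pi_{j+1} \leq \pi_{j+2}$ for both walks, and
\begin{equation}
\pi_{s+1} K_{s,t} \leq \pi_t
\label{e401}
\end{equation}
for all integers $0 \leq s < t$.

Let $\lambda \geq 2$ be an integer, to be chosen later. Put
\[
\theta = \frac12 \Big( 1 + \frac{1}{1+\varepsilon} \Big)
\quad \mbox{and} \quad
r_k = \lambda^{2k} \quad (k \in \Ni).
\]
There is an infinite geodesic ray starting at $o$.
Along it one finds at least $\lambda/3$ disjoint balls of radius
$r_k/\lambda$ inside $B(o,r_k)$.
Hence
\begin{equation}
\# B(o,r_k/\lambda) \leq C \, v(r_k/\lambda) \leq C \, \lambda^{-1} \, v(r_k) .
\label{e402}
\end{equation}
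With $d(o,e)$ as in Example~\ref{x201}, define
\begin{align*}
E_k & = \{ e \in E : r_k/\lambda \leq d(o,e) < \lambda \, r_k \} , \\
A_k & = \{ z \in V : r_k/\lambda < d(o,z) < \lambda \, r_k \} .
\end{align*}
The sets $E_k$ are disjoint, and all edges at a vertex of $A_k$ belong to $E_k$.
If $n \in \Ni$ and $2^n < k \leq 2^{n+1}$, then set
$s(e) = 2 \, r_{2^{n+1}}^2 - r_k^2$ for all $e \in E_k$.
For the remaining edges set $s(e) = \infty$.

Fix $n \in \Ni$. Write $a = 2^n$, $b = 2^{n+1}$ and
$s_k = 2 r_b^2 - r_k^2$ for $a \leq k \leq b$.
Then $s_b < s_{b-1} < \ldots < s_a$ and
\begin{equation}
\pi_{s_k+1}(z) = (1+\varepsilon) \, \pi_{s_k}(z)
\qquad (z \in A_k, \; a < k \leq b) .
\label{e403}
\end{equation}
Let $p$ be either $\pi_0$ or a point mass $\delta_x$.
Put $h_t = (p K_{0,t})/\pi_t$ and $M = \sup_z h_{s_b}(z)$.
We claim that if $\lambda$ is large enough, independently of $n$ and $p$, then
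\begin{equation}
h_{s_k}(z) \leq M \, \theta^{b-k} \Big( 1 + \frac{d(o,z)}{\lambda \, r_k} \Big)
\label{e404}
\end{equation}
for all $z \in V$ and $a \leq k \leq b$.

This is clear for $k = b$.
Suppose that it holds for some $k > a$.
Write $r = r_k$, $s = s_k$ and $t = s_{k-1}$, so that $r^2/2 \leq t-s \leq r^2$.
Let $y \in V$ and define
\[
q(z) = \frac{\pi_s(z) \, K_{s,t}(z,y)}{\pi_t(y)} .
\]
Then $h_t(y) = \sum_z q(z) \, h_s(z)$.
By (\ref{e401}) and (\ref{e403}) one has
\[
\sum_{z \in V} q(z) \leq 1
\quad \mbox{and} \quad
\sum_{z \in A_k} q(z) \leq \frac{1}{1+\varepsilon} .
\]
By (\ref{e202}) and (\ref{e203}) one has
\begin{equation}
q(z) \leq \frac{C}{v(r)}
\quad \mbox{and} \quad
\sum_{z \in V} q(z) \, d(o,z) \leq d(o,y) + C \, r .
\label{e405}
\end{equation}
So the induction hypothesis gives $h_t(y) \leq M \, \theta^{b-k} \, Q$, where
\[
Q = \sum_{z \in V} q(z) + \frac{d(o,y) + C \, r}{\lambda \, r} .
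\]
First suppose that $d(o,y) \leq r$.
By (\ref{e402}) and (\ref{e405}) each of the sets
$\{ z : d(o,z) \leq r/\lambda \}$ and $\{ z : d(o,z) \geq \lambda r \}$
has $q$-mass at most $C/\lambda$.
Hence $Q \leq (1+\varepsilon)^{-1} + C/\lambda$, which is at most $\theta$ for
large $\lambda$.
Next suppose that $d(o,y) > r$. Since $r = \lambda^2 r_{k-1}$, one has
\[
Q \leq C \, \frac{d(o,y)}{r}
= \frac{C}{\lambda} \, \frac{d(o,y)}{\lambda \, r_{k-1}}
\leq \theta \, \frac{d(o,y)}{\lambda \, r_{k-1}}
\]
for large $\lambda$.
In both cases (\ref{e404}) follows for $k-1$.
This proves the claim, and we fix such a $\lambda$.

Set $T_n = s_a$ and $\eta = \log(1/\theta)/(8 \log\lambda)$.
Then $r_b^2 \leq T_n \leq 2 r_b^2 = 2 \lambda^{4b}$, and (\ref{e404}) gives
\[
h_{T_n}(o) \leq M \, \theta^{b/2} = M \, (\lambda^{4b})^{-\eta}
\leq 2^\eta \, M \, T_n^{-\eta} .
\]
If $p = \pi_0$, then $M \leq 1$ by (\ref{e401}).
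If $p = \delta_x$, then $M \leq C/v(r_b) \leq C/v(\sqrt{T_n})$ by
(\ref{e202}), since $s_b = r_b^2$.
Both estimates of the theorem follow.
\end{proofof}

\begin{remarkn} \label{r401}
In this construction let $T = 2 r_b^2$ and $0 \leq j \leq b-a$.
Then (\ref{e404}) with $k = b-j$ and (\ref{e203}) give
$\mu_{0,t}(o) \leq C \, \theta^j$ for all $t \in [s_{b-j},T]$.
This interval has length $\frac12 \lambda^{-4j} \, T$.
So the factor $\delta^\eta$ in Theorem~\ref{t103}(b) cannot be replaced by a
function of $\delta$ which decays faster than every power.
\end{remarkn}

\section{Oscillating weights} \label{S5}

It remains to prove Theorem~\ref{t104}, so we now drop the monotonicity.
A travelling wave of conductances can give the walk a drift, see
\cite{ABGK} Example~3.5 and also \cite{HK}.
We use waves whose wavelength is not much smaller than the diffusive scale.
The drift is found from the classical formula for a diffusion in a tilted
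periodic potential, which is the content of the following lemma.

\begin{lemma} \label{l501}
Let $U(\xi) = \sin 2\pi\xi$.
There are $\nu \in (0,1)$ and a smooth $f \colon \Ri \to \Ri$ such that
$f(\xi) - \xi$ has period $1$ and
\[
\tfrac14 (f'' + U' f') - f' + \nu = 0 .
\]
\end{lemma}
\begin{proofof}{}
Define
\[
g(\xi) = 4 \int_0^\infty e^{U(\xi+\sigma) - U(\xi) - 4\sigma} \, d\sigma .
\]
Then $g$ is smooth, has period $1$ and satisfies $g' + (U'-4) \, g = -4$.
By Jensen's inequality
$\int_0^1 e^{U(\xi+\sigma) - U(\xi)} \, d\xi > 1$ for all $\sigma \notin \Zi$.
So $\int_0^1 g > 1$.
Take $\nu = (\int_0^1 g)^{-1}$ and $f(\xi) = \nu \int_0^\xi g$.
\end{proofof}

\begin{proofof}{ of Theorem~\ref{t104}}
In this proof all constants, including those implied by $O(\cdot)$, are absolute.
For $n \in \Ni$ let $\chi_n \colon \Ri \to [0,1]$ be smooth, with support in
$[1,n+3]$, equal to $1$ on $[2,n+2]$ and with $|\chi_n'| \leq 2$.
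Let $R_1, R_2, \ldots$ be positive integers such that $R_n$ divides $R_{n+1}$
and $R_{n+1} \geq (n+3) R_n^2$. Then $R_n \geq n$. Define
\[
U_t(x) = \sum_{n=1}^\infty \chi_n(t/R_n^2) \, U(x/R_n - t/R_n^2) .
\]
At each time at most one term is non-zero.
For $x \in \Zi$ set
\[
c_t(x,x+1) = e^{U_t(x+\frac12)}
\quad \mbox{and} \quad
c_t(x,x) = c_t(x-1,x) + c_t(x,x+1) .
\]
These conductances lie in $[e^{-1},2e]$, so they are regular.
One has $|\partial_t \log \pi_t(x)| \leq C R_n^{-2}$ if
$R_n^2 \leq t \leq (n+3) R_n^2$, and the derivative vanishes outside these intervals.
So $a_t = 0$ for $t \leq R_1^2$, and for $R_n^2 \leq t < R_{n+1}^2$ both $a_t$
and $(1+t) \, |\partial_t \log \pi_t(x)|$ are at most $C n^2$.
We choose $R_n$ so large that $\omega(t) \geq C n^2$ for all $t \geq R_n^2$.
Then the two bounds in the theorem hold.

Start either walk at $0$ at time $0$.
Fix $n$ and write $R = R_n$ and $t_n = (n+2) R^2$.
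The transition probabilities are $K_t(x,x) = \frac12$ and
\[
K_t(x,x \pm 1)
= \frac14 \pm \frac14 \tanh \frac{U_t(x+\frac12) - U_t(x-\frac12)}{2} .
\]
The drift is at most $1$ up to time $R$, and at most $C/R$ from then until
time $2R^2$.
The martingale part of $Y_{2R^2}$ has variance at most $2R^2$.
Hence $\Ei \, |Y_{2R^2}| \leq C R$.

Now let $2R^2 \leq t \leq t_n$ and write $\xi = x/R - t/R^2$. Then
\[
K_t(x,x \pm 1) = \frac14 \pm \frac{U'(\xi)}{8R} + O(R^{-3}) .
\]
With $f$ and $\nu$ as in Lemma~\ref{l501} define
$\varphi(t,x) = f(\xi) + \nu \, t/R^2$.
All derivatives of $f$ are bounded. So Taylor's formula gives
\[
\partial_t \varphi + (K_t - I) \varphi
= R^{-2} \Big( \nu - f' + \tfrac14 (f'' + U' f') \Big)(\xi) + O(R^{-3})
= O(R^{-3}) .
\]
Replacing $\partial_t \varphi$ by a difference quotient with step $1$ changes
this by $O(R^{-4})$.
Hence for both walks $\varphi(t,Y_t)$ is the sum of a martingale and a drift
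of size $O(R^{-3})$ per unit of time.
One step changes $\varphi(t,Y_t)$ by $O(R^{-1})$, so the variance of the
martingale grows by $O(R^{-2})$ per unit of time.
The interval $[2R^2,t_n]$ has length $nR^2$. Therefore
\[
\Ei \, \big| \varphi(t_n,Y_{t_n}) - \varphi(2R^2,Y_{2R^2}) \big|
\leq C \sqrt n + C n/R \leq C \sqrt n .
\]
Since $\varphi(t,x) = x/R - (1-\nu) \, t/R^2 + O(1)$, it follows that
\[
\Ei \, \big| Y_{t_n} - (1-\nu) \, n R_n \big| \leq C \sqrt n \, R_n .
\]
Consequently
\begin{equation}
Y_{t_n}/\sqrt{t_n} \to \infty
\quad \mbox{and} \quad
Y_{t_n}/t_n \to 0
\label{e501}
\end{equation}
in probability.
The first limit is incompatible with the inequality in Theorem~\ref{t101}(a),
which implies (\ref{e203}) and hence that $\Ei \, |Y_{t_n}|/\sqrt{t_n}$ is bounded.

Finally, on $[0,t_n]$ the conductances have period $R_n$ in space, and $\pi_0 = 4$.
So $\mu_{0,t_n}$ has period $R_n$ and its mass over one period is $4R_n$.
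Since $R_n \leq \sqrt{t_n}$, every interval of length $\sqrt{t_n}$ has
$\mu_{0,t_n}$-mass comparable to $\sqrt{t_n}$.
Therefore the lower bound in Theorem~\ref{t101}(b) would keep the probability
that $|Y_{t_n}| \leq \sqrt{t_n}$ away from zero.
The upper bound would make the probability that
$A \sqrt{t_n} \leq |Y_{t_n}| \leq t_n$ tend to zero as $A \to \infty$,
uniformly in $n$.
Each of these contradicts (\ref{e501}).
\end{proofof}

\end{document}
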